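\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Hindman's Theorem for sums of exactly two elements]{A short proof
of the DNC lower bound for Hindman's Theorem for sums of exactly two
elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The principle HT$^{=2}_2$ asserts that every $2$-coloring of $\mathbb N$
is constant on the sums of two distinct elements of some infinite set.
Csima, Dzhafarov, Hirschfeldt, Jockusch, Solomon, and Westrick proved
that it has a computable instance all of whose solutions compute a
function that is diagonally noncomputable relative to $\emptyset'$, and
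that the same holds with any addition-like function in place of addition.
Their proof rests on the effective Lov\'asz Local Lemma of Rumyantsev and
Shen.

We give a short, self-contained proof of the full theorem. We cut
$\mathbb N$ into finite intervals and color each one separately, by
exhaustive search. A one-paragraph count shows that the searches succeed.
No form of the Local Lemma is quoted, and the argument goes through in
RCA$_0$ as it stands.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a lower bound on the computability-theoretic
strength of a weak form of Hindman's Theorem, due to Csima, Dzhafarov,
Hirschfeldt, Jockusch, Solomon, and Westrick~\cite{CDHJSW}. Our
contribution is a simpler proof. The reader will need only the basic
notions of computability theory and, in Section~\ref{logic}, of reverse
mathematics.

By Hindman's Theorem (HT)~\cite{Hindman}, any finite coloring of
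$\mathbb N$ is constant on the nonempty sums of distinct elements of some
infinite set. Blass, Hirst, and Simpson~\cite{BHS} placed HT between
ACA$_0$ and ACA$_0^+$, and later work such as \cite{DJSW,CKLZ} showed that
it still implies ACA$_0$ when restricted to sums of at most a few
elements. Its restriction HT$^{=2}_2$ to two colors and sums of exactly
two elements is a consequence of Ramsey's Theorem for pairs, RT$^2_2$, and
until \cite{CDHJSW} it was not known to have a computable instance without
computable solutions.

The result of \cite{CDHJSW} covers a family of principles introduced by
Murakami, Yamazaki, and Yokoyama~\cite{MYY}. Let $f$ map the set
$[\mathbb N]^2$ of unordered pairs to $\mathbb N$. We abbreviate
$f(\{x,y\})$ to $f(x,y)$, and put $f(E,y)=\{f(x,y) : x \in E\}$ for
$y \notin E$. An \emph{instance} of RT$^f_2$ is a coloring
$c : \mathbb N \rightarrow 2$, and a \emph{solution} is an infinite $H$
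such that $c \circ f$ is constant on $[H]^2$. Thus HT$^{=2}_2$ is the case
$f(x,y)=x+y$. This function and $|x-y|$ both meet the next definition.

\begin{defn}[\cite{CDHJSW}]
\label{aldef}
Call $f : [\mathbb N]^2 \rightarrow \mathbb N$ \emph{addition-like} if it
is computable and there are a computable function $g$ and a number $b$
such that, for all $x$ and $n$,
\begin{enumerate}
\item $f(x,y)>n$ for every $y \neq x$ with $y>g(x,n)$, and
\item $f(x,y)=n$ for at most $b$ many $y$.
\end{enumerate}
\end{defn}

The main theorem of \cite{CDHJSW} says that for every such $f$, some
computable instance of RT$^f_2$ has only solutions of DNC degree relative
to $\emptyset'$. We keep the strategy used there. Say that a set is
\emph{homogeneous} for $c$ if $c$ is constant on it. To keep a finite set
$E$ out of every solution, it is enough to make $f(E,y)$ nonhomogeneous
for all large $y$. The trouble is that this must be done for infinitely
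many $E$, each known only in the limit, and the sets $f(E,y)$ overlap.

In \cite{CDHJSW}, these sets are treated as a single infinite system of
constraints. The system is solved by the effective Lov\'asz Local Lemma of
Rumyantsev and Shen~\cite{RS}, which in turn depends on the analysis of
the resampling algorithm of Moser and Tardos~\cite{MT}. To meet the
hypotheses of that result, one has to filter the constraints so that those
coming from different guesses at the same $E$ are disjoint. The conclusion
is then reached through Jockusch's theorem~\cite{J} on effectively immune
sets. The later work of Hirschfeldt and Reitzes~\cite{HR} on thin set
versions of HT uses the same three ingredients, and we know of no earlier
proof that avoids the effective Local Lemma.

Our idea is easiest to see for addition. Partition $\mathbb N$ into the
intervals $I_s=[s^2,(s+1)^2)$. If $E$ is finite and $y$ is large, then
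$E+y$ meets at most two of them, so one of them contains at least half of
$E+y$. We discard the rest, and ask that this part be nonhomogeneous. Now
every constraint lives in a single interval, and the infinite system has
become a sequence of unrelated finite ones. A finite system that has a
solution can be solved by search, so an existence proof is all we need.
Moreover, $I_s$ uses only the stage $s$ guess at $E$, so different guesses
never interact.

The tools we combine with this halving step are known. The existence proof
is the counting method of Rosenfeld~\cite{Ros}, in the form given for
hypergraphs by Wanless and Wood~\cite{WW}. Cutting a graph into finite
layers in order to color it computably goes back to Bean~\cite{Bean} and
Schmerl~\cite{Sch}. See Qian and Weilacher~\cite{QW} for a general
account, and Bernshteyn and Weilacher~\cite{BW} for a Borel Local Lemma
based on similar decompositions. Finally, reading
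$\Phi_e^{\emptyset'}(e)$ as a code for a finite set is a standard way to
obtain DNC functions directly, used for instance by Patey and
Yokoyama~\cite{PY}.

The whole proof consists of Lemma~\ref{count} and Theorem~\ref{main}.

\section{A finite coloring lemma}

The following is a special case of the main theorem of Wanless and
Wood~\cite{WW}. We include the proof, which follows Rosenfeld's
method~\cite{Ros}.

\begin{lem}
\label{count}
Let $\mathcal F$ be a family of nonempty subsets of a finite set $V$ such
that
\[
\sum_{F \in \mathcal F,\ v \in F} (2/3)^{|F|} \leq 1/6
\qquad \text{for every } v \in V.
\]
Then there is a $c : V \rightarrow 2$ for which no member of $\mathcal F$
is homogeneous.
\end{lem}

\begin{proof}
Call a $2$-coloring of $U \subseteq V$ \emph{good} if no member of
$\mathcal F$ contained in $U$ is homogeneous for it, and let $N(U)$ be the
number of good colorings of $U$. Since $N(\emptyset)=1$, it suffices to
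show, by induction on $|U|$, that
$N(U) \geq \frac32 N(U \setminus \{v\})$ for all $v \in U$. Let
$U'=U \setminus \{v\}$. The good colorings of $U'$ have $2N(U')$
extensions to $U$ in all. An extension that is not good is constant on
some $F \in \mathcal F$ with $v \in F \subseteq U$. Given $F$, it is
determined by that constant and by its restriction to $U \setminus F$,
which is good. As $U \setminus F$ is obtained from $U'$ by deleting
$|F|-1$ points, the inductive hypothesis gives
$N(U \setminus F) \leq (2/3)^{|F|-1}N(U')$. Therefore
\[
N(U) \geq 2N(U') - \sum_{F \in \mathcal F,\ v \in F} 2(2/3)^{|F|-1}N(U')
\geq \Bigl(2-\frac36\Bigr)N(U') = \frac32 N(U'). \qedhere
\]
\end{proof}

\section{The effective content of RT$^f_2$}

Recall that a total function $h$ is \emph{diagonally noncomputable}
(\emph{DNC}) relative to $X$ if there is no $e$ with
$h(e)=\Phi_e^X(e)$, and that a degree is DNC relative to $X$ if it
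computes such a function. Let $\Phi_e^{\emptyset'}(e)[s]$ be the usual
computable stage $s$ approximation to $\Phi_e^{\emptyset'}(e)$. All we use
about it is that if $\Phi_e^{\emptyset'}(e)=n$, then
$\Phi_e^{\emptyset'}(e)[s]=n$ for all large $s$.

\begin{thm}[Csima et al.~\cite{CDHJSW}]
\label{main}
For every addition-like $f$, there is a computable
$c : \mathbb N \rightarrow 2$ such that every solution to $c$, as an
instance of $\textup{RT}^f_2$, computes a function that is DNC relative to
$\emptyset'$.
\end{thm}

\begin{proof}
Let $g$ and $b$ be as in Definition~\ref{aldef}. Fix $M \geq 1$ so large
that
\begin{equation}
\label{M}
\sum_{m \geq M} 2b^2m\,(2/3)^m \leq 1/6,
\end{equation}
and let $k_e=2b(M+e)$. If $\Phi_e^{\emptyset'}(e)[s]$ is the canonical
index of a set of size $k_e$, let $E_e[s]$ be that set. Otherwise, let
$E_e[s]=\emptyset$.

\smallskip
\emph{The intervals.} Define computable sequences $0=n_0<n_1<\cdots$ and
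$a_0<a_1<\cdots$, in the order $n_0,a_0,n_1,a_1,\ldots$, by taking each
term to be least such that
\[
a_s \geq g(x,n_s) \text{ for all } x \leq s, \qquad
n_{s+1}>f(x,y) \text{ for all distinct } x,y \leq a_s.
\]
The intervals $I_s=[n_s,n_{s+1})$ partition $\mathbb N$. Since
$a_s \geq s$, these choices ensure that
\begin{equation}
\label{two}
\text{if } x \leq s \text{ and } a_s<y \leq a_{s+1}, \text{ then }
f(x,y) \in I_s \cup I_{s+1}.
\end{equation}

\smallskip
\emph{The coloring.} Let $\mathcal F_s$ consist of all sets of the form
\[
F=f(E_e[s],y) \cap I_s, \quad \text{where } e \leq s,\ \
y \leq a_{s+1},\ \ y \notin E_e[s], \text{ and } |F| \geq M+e.
\]
This finite family can be computed from $s$. Fix $v \in I_s$ and $e$. Each
$x \in E_e[s]$ has $f(x,y)=v$ for at most $b$ many $y$. So $e$ contributes
at most $bk_e=2b^2(M+e)$ sets containing $v$, each of size at least $M+e$.
By \eqref{M}, Lemma~\ref{count} applies to $\mathcal F_s$. Let $c$ agree
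on each $I_s$ with the lexicographically least coloring of $I_s$ for which
no member of $\mathcal F_s$ is homogeneous. Then $c$ is computable.

\smallskip
\emph{The verification.} Let $H$ be a solution to $c$, and let $h(e)$ be
the canonical index of the set of the first $k_e$ elements of $H$. Then
$h \leq_T H$. Suppose that $h(e)=\Phi_e^{\emptyset'}(e)$, and let
$E \subseteq H$ be the set with this index. As $H$ is infinite, there are
arbitrarily large $s$ for which some $y \in H$ satisfies
$a_s<y \leq a_{s+1}$. Choose such $s$ and $y$ with $s \geq e$,
$s \geq \max E$, and $E_e[s]=E_e[s+1]=E$. Note that $y \notin E$.

The map $x \mapsto f(x,y)$ is at most $b$-to-one, because $f$ is a
function of unordered pairs. So $f(E,y)$ has at least $k_e/b=2(M+e)$
elements, and by \eqref{two} they all lie in $I_s \cup I_{s+1}$. Hence
$|f(E,y) \cap I_t| \geq M+e$ for some $t \in \{s,s+1\}$. Then
$f(E,y) \cap I_t$ belongs to $\mathcal F_t$, and so is not homogeneous for
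$c$. But $E \cup \{y\} \subseteq H$, so $c$ is constant on $f(E,y)$. This
contradiction shows that $h$ is DNC relative to $\emptyset'$.
\end{proof}

\begin{cor}[\cite{CDHJSW}]
If $f$ is addition-like, then some computable instance of
$\textup{RT}^f_2$ has no $\Sigma^0_2$ solution.
\end{cor}

\begin{proof}
A $\Sigma^0_2$ solution to the above $c$ would have an infinite
$\emptyset'$-computable subset, which would again be a solution. But no
$\emptyset'$-computable function is DNC relative to $\emptyset'$.
\end{proof}

The instance built in \cite{CDHJSW} has solutions that are all effectively
immune relative to $\emptyset'$. Our construction can be made to give this
as well. Replace $\Phi_e^{\emptyset'}(e)$ by the canonical index of the
set $E$ of the first $k_e$ numbers enumerated into $W_e^{\emptyset'}$,
which is also a partial $\emptyset'$-computable function of $e$. The
verification then shows that no solution contains $E$, so any
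$W_e^{\emptyset'}$ contained in a solution has fewer than $k_e$ elements.

\begin{rem}
One may wonder whether Lemma~\ref{count} could be dropped too. Some fact
of its kind is unavoidable, because Theorem~\ref{main} itself yields the
following: for each $b$ and all large $p$, a finite family of $p$-element
sets with no point in more than $bp$ of them has a $2$-coloring with no
homogeneous member.

To see this, suppose it fails for $b$. By search we can compute
counterexamples $\mathcal G_j$, with sets of size $p_j$, such that
$p_{j+1} \geq p_j+|\mathcal G_j|$. Rename points so that the sets
$\bigcup \mathcal G_j$ are pairwise disjoint and $\bigcup \mathcal G_j$
consists of even numbers above $p_{j+1}$. Index the members of
$\mathcal G_j$ as $G_y$ for $p_j \leq y<p_j+|\mathcal G_j|$. Split each
point into $b$ copies, each lying in at most $p_j$ sets, and apply to the
incidence graph K\H{o}nig's theorem that a bipartite graph of maximum
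degree $p_j$ has a proper edge coloring with $p_j$ colors. This lets us
list each $G_y$ as $f(0,y),\ldots,f(p_j-1,y)$ so that no point has the
same position in more than $b$ lists. On all other pairs let
$f(x,y)=2(2^x+2^y)+1$. Then $f$ is addition-like, with $g(x,n)=n$. Given a
computable $c$, find for each $j$ a homogeneous $G_{y_j} \in \mathcal G_j$.
For $i<j$ we have $y_i<p_j$, so $c(f(y_i,y_j))$ is the color of $G_{y_j}$.
Keeping those $y_j$ for which this color is one that occurs infinitely
often, we get a computable solution, contrary to Theorem~\ref{main}.
\end{rem}

\section{The logical strength of RT$^f_2$}
\label{logic}

In second-order arithmetic, the computability requirements are omitted
from Definition~\ref{aldef}. Following \cite{CDHJSW}, we read
$\Phi_e^{X'}(e)=n$ as saying that $\Phi_e^{X'}(e)[s]=n$ for all large $s$.
The principle \emph{2-DNC} says that for each $X$ there is an $h$ such
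that $\Phi_e^{X'}(e)=h(e)$ holds for no $e$.

The next result is obtained in \cite{CDHJSW} by inspecting the proofs in
\cite{RS}, and by introducing a modified effective immunity principle to
make up for the lack of $\Sigma^0_2$-bounding. Neither step is needed
here.

\begin{thm}[\cite{CDHJSW}]
Over $\textup{RCA}_0$, if $f$ is addition-like then $\textup{RT}^f_2$
implies $2\textup{-DNC}$.
\end{thm}

\begin{proof}
We check that the proof of Theorem~\ref{main}, with $X'$ in place of
$\emptyset'$, can be carried out in RCA$_0$. In Lemma~\ref{count}, the
function $N$ is a coded finite object, so only bounded induction is used.
Only finite partial sums of \eqref{M} are needed. If $T(m)=3(m+2)(2/3)^m$
then $T(m)-T(m+1)=m(2/3)^m$, so any $M \geq 1$ with $2b^2T(M) \leq 1/6$
will do. The $n_s$, the $a_s$, and $c$ are primitive recursive in $f$,
$g$, and $X$, and $h$ is defined from the increasing enumeration of $H$.
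Finally, the verification concerns a single $e$, and the assumption
$\Phi_e^{X'}(e)=h(e)$ supplies, by definition, a stage after which
$E_e[s]=E$.
\end{proof}

As explained in \cite{CDHJSW}, an unpublished theorem of Miller identifies
2-DNC with the Rainbow Ramsey Theorem RRT$^2_2$ over RCA$_0$, so RT$^f_2$
implies that principle too. Note also that for a fixed computable
addition-like $f$, with computable $g$, the coloring $c$ is computed
uniformly from $X$, and $h$ uniformly from $H$ alone. Thus the proof is a
strong Weihrauch reduction of 2-DNC to RT$^f_2$.

\section{Open Questions}

Our argument reproves the known lower bound and does not raise it. In
particular, it does not settle the following two questions from
\cite{CDHJSW}, to which we know of no answers.

\begin{q}
Is HT$^{=2}_2$ equivalent over RCA$_0$ to either of RRT$^2_2$ and
RT$^2_2$, or does it lie strictly between them?
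\end{q}

\begin{q}
If $n \geq 3$, must every computable $2$-coloring of $\mathbb N$ be
constant on the sums of $n$ distinct elements of some infinite
$\Sigma^0_n$ set?
\end{q}

We could afford to discard half of each constraint because the number of
constraints of a given requirement through a point is only linear in their
size. The theorem of Rumyantsev and Shen also covers much tighter systems,
and we do not claim to have reproved it.

\begin{q}
Which other applications of the effective Local Lemma in computability
theory can be reduced to independent finite problems in this way?
\end{q}

\end{document}
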